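\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathpazo,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}

\title{\bf Sharp thresholds for computing linear sections of varieties}
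\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the task of recovering $s$ generic points of a conic variety
$\X\subseteq\F^n$ from an $R$-dimensional subspace spanned by these points and
$R-s$ generic vectors. Johnston, Lovitz and Vijayaraghavan gave an algorithm for
this task, and proved that it works for $R\le\delta(n+d-1)/d!$ when the
equations of $\X$ span a fraction $\delta$ of the forms of degree $d$. We
determine how far their algorithm reaches.
\begin{itemize}
\item Under a weaker hypothesis on $\X$, it works for
$R\le(1-(1-\delta)^{1/d})n$. This constant is optimal for all $d$ and $\delta$.
\item For product tensors of any symmetry type, we find the asymptotic threshold
in every degree. For rank-one matrices in degree two it is $n/\sqrt2$, as
conjectured by Dastidar, Weicht and Wein, who proved the bound $n/2$.
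\item For every fixed $\eps>0$, planted matrices of bounded rank and planted
product tensors are recovered in polynomial time up to $R=(1-\eps)n$. This was
known only for $s=0$. In particular, generic $\nu\times\nu\times\nu\times\nu$
tensors of rank $(1-\eps)\nu^2$ can be decomposed in polynomial time.
\end{itemize}
\end{abstract}

\section{Introduction}

Let $\F$ be $\real$ or $\C$, and let $\X\subseteq\V=\F^n$ be a conic variety,
that is, a common zero set of homogeneous polynomials. Deciding whether a linear
subspace contains a non-zero point of $\X$ is NP-hard, already for rank-one
matrices~\cite{BFS99}. The following generic version underlies algorithms for
entangled subspaces and for tensor decompositions.

\begin{problem}\label{problem}
Let $\U=\spn\{v_1,\dots,v_R\}$, where $v_1,\dots,v_s\in\X$ and
$v_{s+1},\dots,v_R\in\V$ are generic. Given equations for $\X$ and any basis of
$\U$, find $v_1,\dots,v_s$ up to scale, and certify that $\U\cap\X$ contains
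nothing else.
\end{problem}

Johnston, Lovitz and Vijayaraghavan~\cite{JLV23} introduced an algorithm for this
problem, which we call the \emph{JLV algorithm} and recall in
Section~\ref{sec:alg}. It runs in time $n^{O(d)}$ on equations of degree $d$. We
say that it \emph{succeeds in dimension $R$} if it solves Problem~\ref{problem}
for every $s\in\{0,\dots,R\}$. The main theorem of~\cite{JLV23} assumes that
$\X$ is irreducible, has no equations of degree $d-1$, and is cut out by
$\delta\binom{n+d-1}{d}$ linearly independent forms of degree $d$. It states that
the algorithm then succeeds in every dimension
\begin{equation}\label{eq:old}
R\le \frac{\delta}{d!}\,(n+d-1).
\end{equation}
For $n_1\times n_2$ matrices of rank one, this is about $n_1n_2/4$.

Two improvements are known. For rank-one matrices, Dastidar, Weicht and
Wein~\cite{DWW25} proved success for $R\le\frac12(n_1-1)(n_2-2)$ and failure for
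$R>n_1n_2/\sqrt2+1$. For $s=0$, Derksen, Johnston and Lovitz~\cite{DJL24} reached
$R=(1-\eps)n$ for the standard varieties by using equations of higher degree.
Whether $1/\sqrt2$ is the true constant, and whether the second result extends to
$s>0$, are both posed as open problems in~\cite{DWW25}. We answer both
affirmatively, and we replace~\eqref{eq:old} by an asymptotically optimal bound.

\subsection{Our results}

Write $I(\X)_d$ for the space of degree-$d$ forms that vanish on $\X$.

\begin{theorem}\label{thm:main}
Let $\X\subseteq\V=\F^n$ be an irreducible conic variety that spans $\V$. Let
$d\ge2$, and let $\E\subseteq I(\X)_d$ be a space of forms that cuts out $\X$ and
contains $\V^*\cdot I(\X)_{d-1}$. Given a basis of $\E$, the JLV algorithm
succeeds in every dimension $1\le R<n$ with
\begin{equation}\label{eq:count}
\codim\E<\binom{n-R+d-1}{d}+R,
\end{equation}
where the codimension is taken among all forms of degree $d$. In particular, if
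$\dim\E=\delta\binom{n+d-1}{d}$, it succeeds whenever
\begin{equation}\label{eq:new}
R\le\bigl(1-(1-\delta)^{1/d}\bigr)\,n .
\end{equation}
\end{theorem}

The assumption on $\E$ holds if $I(\X)_{d-1}=0$, which is the setting
of~\cite{JLV23}. It also holds if $\E=I(\X)_d$, whatever equations $\X$ has in
lower degrees. Condition~\eqref{eq:old} implies~\eqref{eq:count}. The constant
in~\eqref{eq:new} is at least $\delta/d$, and it tends to $1$ as $\delta\to1$,
whereas the constant in~\eqref{eq:old} never exceeds $1/d!$. It cannot be
improved, even under the hypotheses of~\cite{JLV23}.

\begin{theorem}\label{thm:optimal}
Fix $d\ge2$ and $\delta\in(0,1)$. For large $n$ there is an irreducible conic
variety $\X\subseteq\F^n$ with $I(\X)_{d-1}=0$, cut out by
$(\delta+o(1))\binom{n+d-1}{d}$ linearly independent forms of degree $d$, such
that the JLV algorithm with these forms fails on every subspace of dimension at
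least $(1-(1-\delta)^{1/d})n+2\sqrt n$.
\end{theorem}

Suppose that the given equations generate the ideal of $\X$ and have degree at
most $k$. Multiplying them by monomials gives a spanning set of $I(\X)_k$. We call
the JLV algorithm with $\E=I(\X)_k$ the \emph{degree-$k$ algorithm}.
Theorem~\ref{thm:main} applies to it for every such $k$. For the variety $\X_r$ of
matrices of rank at most $r$ we obtain the following.

\begin{cor}\label{cor:rankr}
Let $r\ge1$, $\eps\in(0,1)$ and $k=\lceil 11r^2/\eps\rceil$. If $n_1,n_2\ge k$,
the degree-$k$ algorithm for $\X_r\subseteq\F^{n_1\times n_2}$ succeeds in every
dimension $R\le(1-\eps)n_1n_2$. Its running time is $(n_1n_2)^{O(r^2/\eps)}$.
\end{cor}

A particular variety can do better than~\eqref{eq:new}. We find the threshold for
all \emph{Segre--Veronese varieties}. Fix positive integers $d_1,\dots,d_m$ with
sum $D\ge2$, and let
\begin{equation}\label{eq:SV}
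\X=\{\lambda\,a_1^{\otimes d_1}\otimes\dots\otimes a_m^{\otimes d_m}:
\lambda\in\F,\ a_j\in\F^{n_j}\}\subseteq
\V=S^{d_1}(\F^{n_1})\otimes\dots\otimes S^{d_m}(\F^{n_m}).
\end{equation}
As before, $n=\dim\V$. Let $q_k$ be the least positive root of
\begin{equation}\label{eq:Z}
Z_k(q)=\sum_{i=0}^k\frac{(-q)^i}{i!}\prod_{j=1}^m
\frac{(kd_j)!}{(d_j!)^i\,((k-i)d_j)!}.
\end{equation}
Section~\ref{sec:sharp} shows that this root exists.

\begin{theorem}\label{thm:sharp}
Fix $d_1,\dots,d_m$, a degree $k\ge2$ and $\eps>0$. If $\min_j n_j$ is large
enough, then the degree-$k$ algorithm for~\eqref{eq:SV}
\begin{enumerate}
\item[(i)] succeeds in every dimension $R\le(1-q_k-\eps)n$, and
\item[(ii)] fails on every subspace of dimension $R\ge(1-q_k+\eps)n$.
\end{enumerate}
Moreover, $q_k\le(\mathrm e/k)^{D-1}$.
\end{theorem}

\begin{cor}\label{cor:rank1}
For rank-one $n_1\times n_2$ matrices with $\min\{n_1,n_2\}\to\infty$, the
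threshold of the degree-$k$ algorithm is $(1-1/\lambda_k+o(1))\,n_1n_2$, where
$\lambda_k$ is the largest zero of the Laguerre polynomial $L_k$. For $k=2,3,4$
the constants are $1/\sqrt2$, $0.841\ldots$ and $0.893\ldots$.
\end{cor}

Theorem~\ref{thm:sharp} is asymptotic. For rank-one matrices and $k=2$, a
dimension count shows that success requires
$\binom{R+1}{2}-s\le\binom{n_1}{2}\binom{n_2}{2}$~\cite{DWW25}. We prove that
this count is correct to leading order as both dimensions grow. We do not prove
that it is sufficient for all $n_1,n_2,R,s$.

\subsection{Entangled subspaces}

A subspace of $\C^{n_1}\otimes\dots\otimes\C^{n_m}$ is \emph{completely
entangled} if it contains no product state. The hierarchy of linear systems
in~\cite{JLV22} certifies this property, and it coincides with the case $s=0$ of
the degree-$k$ algorithms. Theorem~\ref{thm:sharp} therefore gives the generic
threshold of each of its levels. For the first level, which has $k=2$, the
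threshold is $\sqrt{1-2^{1-m}}\;n_1\cdots n_m$ to leading order. In the same range
the algorithm also lists any generic planted product states. See
Section~\ref{sec:ent}.

\subsection{Low-rank decompositions over varieties}

An \emph{$r$-aided decomposition} of a tensor in
$\F^{n_1}\otimes\F^{n_2}\otimes\F^{n_3}$ is an expression $\sum_i v_i\otimes w_i$
with $v_i\in\X_r$. For $r=1$ this is an ordinary tensor decomposition. A
\emph{generic tensor of rank $R$} is a sum of $R$ generic terms of the relevant
type.

\begin{cor}\label{cor:tensor}
Fix $\eps>0$, $r\ge1$ and $m\ge2$, and let $n_1,n_2,\nu$ be large enough. In
polynomial time one can compute the minimum-rank decomposition, and certify its
uniqueness, for
\begin{enumerate}
\item[(a)] a generic $n_1\times n_2\times n_3$ tensor of $r$-aided rank at most
$\min\{(1-\eps)n_1n_2,\,n_3\}$;
\item[(b)] a generic tensor in $(\F^\nu)^{\otimes2m}$ of rank at most
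$(1-\eps)\nu^m$;
\item[(c)] a generic tensor in $S^{2m}(\F^\nu)$ of Waring rank at most
$(1-\eps)\binom{\nu+m-1}{m}$.
\end{enumerate}
\end{cor}

For (a) with $r=1$ and (b) with $m=2$, the best earlier constant was $1/2$ in
place of $1-\eps$~\cite{DWW25}. In each case the constant $1$ is the limit for a
method based on the image of a flattening.

\subsection{Technical overview}

It suffices to treat subspaces spanned by points of $\X$. In the coordinates given
by these points, we must show that the equations restrict to all monomials other
than the pure powers.

For Theorem~\ref{thm:main}, a dimension count gives an equation of $\X$ that is a
cone with vertex at $R$ prescribed points. We then move one of these points along
$\X$ and differentiate. This shows that every intermediate order of vanishing at
the point occurs. Repeating the argument gives an equation with any desired
leading monomial.

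For Theorem~\ref{thm:sharp}, we split each factor $\F^{n_j}$ into many blocks.
Apart from a small fraction of the linear system, the problem separates into
instances of quantum satisfiability on one fixed hypergraph, whose matching
polynomial is $Z_k$. This bounds the kernel of the system by $o(n^k)$ at the
threshold. Symmetry among the planted points then removes the error: one unwanted
kernel element in dimension $R$ would force $\Omega(n^k)$ of them in dimension
$R+\eps n$.

\subsection{Related work}

The degree-two algorithm for rank-one matrices goes back to De
Lathauwer~\cite{DL06} and to the FOOBI algorithm~\cite{DCC07}. The generic bound
claimed in~\cite{DL06} is the dimension count above with $s=R$. An error in its
proof was found in~\cite{JLV23}, and Corollary~\ref{cor:rank1} restores the claim
to leading order. For $s=0$, a condition almost identical to~\eqref{eq:count},
namely $\codim\E<\binom{n-R+d}{d}$, appears in~\cite{DJL24}. Nearly cubical
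tensors of order three are better handled by the method of~\cite{KMW24}.

Several of our tools have known sources. The spaces in Lemma~\ref{lem:nogap} are
versions of Green's partial elimination ideals~\cite{Gre98}, which Han and Kwak
applied to inner projections~\cite{HK08}. The count of leading monomials in
Lemma~\ref{lem:shift} follows the pattern of generic initial ideal
arguments~\cite{Gre98}. The link between matching (or independence) polynomials
and intersections of subspaces comes from the quantum version~\cite{SMLM16} of
Shearer's bound~\cite{She85}. He, Li, Sun and Zhang~\cite{HLSZ19} proved that
this bound is attained by generic subspaces. Lemma~\ref{lem:shearer} adapts their
theorem, and their idea of splitting a vertex, to subspaces spanned by product
tensors.

\paragraph{Outline.}
Sections~\ref{sec:prelim} and~\ref{sec:alg} fix notation and recall the algorithm.
Section~\ref{sec:generic} proves Theorems~\ref{thm:main} and~\ref{thm:optimal},
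and Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp}. The corollaries are
proved in Sections~\ref{sec:ent} and~\ref{sec:decomp}.

\section{Mathematical preliminaries}\label{sec:prelim}

We write $[R]=\{1,\dots,R\}$ and $z_+=\max\{z,0\}$. Forms of degree $d$ on $\V$
are elements of $S^d(\V^*)$, which is dual to $S^d(\V)$, and $\perp$ denotes the
annihilator. Products in the symmetric algebra are written by juxtaposition, so
$v^d=v^{\otimes d}$. A monomial is \emph{mixed} if it involves at least two
variables. We write $\partial_v$ for the derivative in the direction $v$. A tuple
of vectors \emph{kills} a form $f$ if $\partial_vf=0$ for each $v$ in the tuple.

A property is \emph{generic} if it holds on a Zariski dense open set. A matrix
depending polynomially on a point of an irreducible variety has its maximum rank
generically. We refer to this as \emph{semicontinuity}. If $\X$ is irreducible and
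spans $\V$, then any $R\le n$ generic points of $\X$ are linearly independent.

We use two classical facts, valid over both fields. The ideal of $\X_r$ is
generated by the minors of size $r+1$~\cite{BV88}. The ideal of~\eqref{eq:SV} is
generated by quadrics~\cite{Lan12}.

\section{The algorithm for computing $\U\cap\X$}\label{sec:alg}

Let $\E\subseteq S^d(\V^*)$ cut out $\X$, with $d\ge2$. The JLV algorithm computes
\[
K(\U)=S^d(\U)\cap\E^\perp ,
\]
which contains $v^d$ for every $v\in\U\cap\X$. If $K(\U)=0$, it reports that
$\U\cap\X=\{0\}$. If $\dim K(\U)>\dim\U$, it outputs ``Fail''. Otherwise it uses
simultaneous diagonalization to look for a basis of $K(\U)$ consisting of powers
of linearly independent vectors. As in~\cite{JLV23}, we work with exact arithmetic
and an oracle for diagonalization.

\begin{fact}[{\cite[Sections 3 and 4]{JLV23}}]\label{fact:alg}
Suppose that $v_1,\dots,v_R$ is a basis of $\U$ and
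\begin{equation}\label{eq:goal}
K(\U)=\spn\{v_1^d,\dots,v_s^d\}.
\end{equation}
Then $\U\cap\X$ consists of $0$ and the multiples of $v_1,\dots,v_s$. Given any
basis of $\U$, the algorithm finds these vectors up to scale and certifies this
description, in time $n^{O(d)}$ and with probability one.
\end{fact}

Let $\X$ be irreducible. A tuple in $\X^{\times s}\times\V^{\times(R-s)}$ is
linearly independent and satisfies~\eqref{eq:goal} if and only if it is linearly
independent and the degree-$d$ monomials in the $v_i$, other than
$v_1^d,\dots,v_s^d$, are independent modulo $\E^\perp$. This is an open condition,
so one example proves it generically.

We may also assume $\F=\C$. Indeed, the complex Zariski closure of an irreducible
real variety $\X$ is irreducible, with ideal $I(\X)\otimes\C$. A non-empty open
condition on the complex parameter space holds at some real tuple, since the real
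tuples are Zariski dense. Our proofs of~\eqref{eq:goal} do not use that $\E$ cuts
out $\X$.

The next lemma removes the parameter $s$.

\begin{lemma}\label{lem:planted}
Let $v_1,\dots,v_{R+1}\in\X$ be linearly independent, with span $\U'$ and dual
coordinates $x_1,\dots,x_{R+1}$. If the restriction $\E|_{\U'}$ contains all mixed
monomials of degree $d$, then the algorithm succeeds in dimension $R$.
\end{lemma}

\begin{proof}
The space $K(\U')$ is the annihilator of $\E|_{\U'}$, so it equals
$\spn\{v_1^d,\dots,v_{R+1}^d\}$. Given $s$, let $\U$ be the span of
$v_1,\dots,v_s$ and of $v_i+v_{R+1}$ for $s<i\le R$. This is the kernel in $\U'$
of $\ell=x_{R+1}-\sum_{s<i\le R}x_i$. A tensor $\sum_i\lambda_iv_i^d$ lies in
$S^d(\U)$ exactly when $\sum_i\lambda_i\ell(v_i)v_i^{d-1}=0$. Since $d\ge2$ and
$\ell(v_i)\neq0$ for $i>s$, this means $\lambda_i=0$ for $i>s$. Thus $\U$ is an
example of~\eqref{eq:goal}.
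\end{proof}

\section{Proof of the genericity guarantee}\label{sec:generic}

Theorem~\ref{thm:main} follows from a geometric statement. Roughly, it says that
if the projection of $\X$ from $R$ of its points lies on a hypersurface of degree
$d$, then the degree-$d$ equations cut out $R+1$ generic points inside their span.

\begin{prop}\label{prop:cone}
Let $\X\subseteq\V=\C^n$ be irreducible, conic and spanning, and let $1\le R<n$.
Let $\V^*\cdot I(\X)_{d-1}\subseteq\E\subseteq I(\X)_d$, and suppose that every
tuple in $\X^{\times R}$ kills a non-zero element of $\E$. Then there are linearly
independent $v_1,\dots,v_{R+1}\in\X$ such that the restriction of $\E$ to their
span contains all mixed monomials of degree $d$.
\end{prop}

For a fixed space of forms, the tuples that kill a non-zero element form a closed
set. We may therefore replace ``every tuple'' by ``a generic tuple'' in conditions
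of this kind. We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $v_1,\dots,v_R\in\X$ be independent. The forms of degree $d$ vanishing at
these points form a space $P$ of codimension $R$, so $\E$ has codimension
$\codim\E-R$ in $P$. The forms killed by $(v_1,\dots,v_R)$ form a subspace of $P$
of dimension $\binom{n-R+d-1}{d}$. By~\eqref{eq:count}, this subspace meets $\E$
non-trivially. Now apply Proposition~\ref{prop:cone} and Lemma~\ref{lem:planted}.
Finally, \eqref{eq:new} implies~\eqref{eq:count} because
\[
\binom{n-R+d-1}{d}\Big/\binom{n+d-1}{d}
=\prod_{i=0}^{d-1}\Bigl(1-\frac{R}{n+i}\Bigr)
\ge\Bigl(1-\frac Rn\Bigr)^d\ge1-\delta .\qedhere
\]
\end{proof}

To compare with~\cite{JLV23}, note that~\eqref{eq:old} gives
$\dim\E\ge R\binom{n+d-2}{d-1}\ge\binom{n+d-1}{d}-\binom{n-R+d-1}{d}$, and
hence~\eqref{eq:count}.

\subsection{Equations with prescribed leading monomials}

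Assume the hypotheses of Proposition~\ref{prop:cone}. Let $d_0\le d$ be the least
degree such that every tuple in $\X^{\times R}$ kills a non-zero element of
$I(\X)_{d_0}$. Since $\X$ spans $\V$, we have $d_0\ge2$. If $d_0<d$, then $\E$
contains $S^{d-d_0}(\V^*)\cdot I(\X)_{d_0}$. Every mixed monomial of degree $d$ is
divisible by one of degree $d_0$, so it is then enough to prove the proposition
for $I(\X)_{d_0}$. Hence we assume $d_0=d$.

Call a tuple in $\X^{\times R}$ \emph{good} if it kills no non-zero form of degree
less than $d$ that vanishes on $\X$. The good tuples form a dense open set. Call
$(v_1,\dots,v_a)$ \emph{extendable} if it is an initial segment of a good tuple.
In that case a generic completion is good, and if $a<R$ then
$(v_1,\dots,v_a,v)$ is extendable for generic $v\in\X$.

A subspace $\G\subseteq S^j(\V^*)$ is \emph{rich over} $(v_1,\dots,v_a)$ if this
tuple kills all of $\G$ and every tuple in $\X^{\times(R-a)}$ kills a non-zero
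element of $\G$. Thus $\E$ is rich over the empty tuple. For $v\in\X$ and
$0\le\mu\le j$, put
\[
\G[v,\mu]=\{\partial_v^\mu f:\ f\in\G,\ \partial_v^{\mu+1}f=0\}
\subseteq S^{j-\mu}(\V^*).
\]

\begin{lemma}\label{lem:nogap}
Let $a<R$, let $(v_1,\dots,v_a)$ be extendable, and let
$\G\subseteq S^j(\V^*)$ be rich over it. If $0\le\mu\le\min\{j,d-1\}$, then
$\G[v,\mu]$ is rich over $(v_1,\dots,v_a,v)$ for generic $v\in\X$.
\end{lemma}

\begin{proof}
Clearly $(v_1,\dots,v_a,v)$ kills $\G[v,\mu]$. For $w\in\X^{\times(R-a-1)}$ and
$i\ge-1$, set
\[
\G_i(v,w)=\{f\in\G:\ w\text{ kills }f\text{ and }\partial_v^{i+1}f=0\}.
\]
These spaces increase with $i$. We claim that $\G_\mu(v,w)\ne\G_{\mu-1}(v,w)$ for
generic $(v,w)$. Granting this, for generic $v$ a generic $w$ kills a non-zero
element of $\G[v,\mu]$. Then so does every $w$, which proves the lemma.

For $\mu=0$ the claim holds because $\G$ is rich. Let $\mu\ge1$, and suppose that
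the two spaces agree generically. Choose $(v_0,w)$ such that $v_0$ is a smooth
point of $\X$, the tuple $(v_1,\dots,v_a,v_0,w)$ is good, and both spaces have
their generic dimension. On a small connected Euclidean neighborhood $B$ of $v_0$
in $\X$, the spaces
\[
C(v)=\G_{\mu-1}(v,w)=\G_\mu(v,w)
\]
form a holomorphic subbundle of $B\times\G$. Let $v=v(\tau)$ be a holomorphic
curve in $B$, and let $f=f(\tau)\in C(v(\tau))$ be holomorphic. Differentiating
$\partial_v^\mu f=0$ with respect to $\tau$ gives
\[
\mu\,\partial_{v'}\partial_v^{\mu-1}f+\partial_v^\mu f'=0 .
\]
Applying $\partial_v$ gives $\partial_v^{\mu+1}f'=0$. Also $f'$ lies in $\G$ and
is killed by $w$. Hence $f'\in\G_\mu(v,w)=C(v)$. A subbundle whose sections are
closed under differentiation is constant, so $C(v)=C(v_0)$ on $B$.

By richness there is a non-zero $f\in\G_0(v_0,w)\subseteq C(v_0)$. It satisfies
$\partial_v^\mu f=0$ for $v\in B$, and so for all $v\in\X$, because $B$ is Zariski
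dense. For any $u\in\V$, the form $g=\partial_u^{j-\mu}f$ has degree $\mu<d$, and
$\mu!\,g(v)=\partial_v^\mu g=0$ for all $v\in\X$. The good tuple
$(v_1,\dots,v_a,v_0,w)$ kills $g$, so $g=0$. Since $u$ was arbitrary, $f=0$. This
is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cone}]
Let $x_1^{\mu_1}\cdots x_{R+1}^{\mu_{R+1}}$ be a mixed monomial of degree $d$, so
that every $\mu_a\le d-1$. Define $\G^{(0)}=\E$ and
$\G^{(a)}=\G^{(a-1)}[v_a,\mu_a]$. By Lemma~\ref{lem:nogap}, we can choose
$v_1,\dots,v_R$ one at a time so that each $(v_1,\dots,v_a)$ is independent and
extendable, and $\G^{(a)}$ is rich over it. Then $\G^{(R)}$ contains a non-zero
form $f_R$ of degree $\mu_{R+1}<d$ that is killed by the good tuple
$(v_1,\dots,v_R)$. So $f_R$ does not vanish on $\X$, and we choose
$v_{R+1}\in\X$, independent of the others, with $f_R(v_{R+1})\ne0$. Each choice
was generic, so the same points can be used for all mixed monomials.

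By construction there are forms $f_0\in\E$ and $f_1,\dots,f_{R-1}$ with
\[
f_a=\partial_{v_a}^{\mu_a}f_{a-1},\qquad\partial_{v_a}f_a=0\qquad(1\le a\le R).
\]
On $\U'=\spn\{v_1,\dots,v_{R+1}\}$, the operator $\partial_{v_a}$ is
$\partial/\partial x_a$, and $f_R$ is a non-zero multiple of
$x_{R+1}^{\mu_{R+1}}$. Therefore the lexicographically leading monomial of
$f_0|_{\U'}$ is $x_1^{\mu_1}\cdots x_{R+1}^{\mu_{R+1}}$. It follows that
$\dim\E|_{\U'}$ is at least the number of mixed monomials. On the other hand,
$\E$ vanishes at each $v_a$, so $\E|_{\U'}$ lies in their span.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Let $\X$ be the set of $x\in\F^n$ whose $d\times(n-d+1)$ Hankel matrix
$(x_{i+j-1})$ has rank less than $d$. Each non-zero left kernel vector imposes
$n-d+1$ independent linear conditions on $x$. So $\X$ is the image of a vector
bundle over $\mathbb P^{d-1}(\F)$, and is irreducible. It contains the span of any
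$d-1$ points of the curve $(1,\tau,\dots,\tau^{n-1})$. The polarization of a form
in $I(\X)_{d-1}$ therefore vanishes on all $(d-1)$-tuples of points of this curve.
The curve spans $\F^n$, so $I(\X)_{d-1}=0$.

Let $\E_1$ be the span of the maximal minors. The minor on columns
$j_1<\dots<j_d$ has lexicographically leading monomial
$x_{j_1}x_{j_2+1}\cdots x_{j_d+d-1}$. These monomials are distinct, so
\[
\dim\E_1=\binom{n-d+1}{d}=(1-o(1))\binom{n+d-1}{d}.
\]
Fix a subspace $\Lambda\subseteq\F^n$ of dimension
$\lceil(1-\delta)^{1/d}n\rceil$. Let $\E$ be spanned by the elements of $\E_1$
that vanish on $\Lambda$, together with $n$ generic elements $g_1,\dots,g_n$ of
$\E_1$. Then $\dim\E=(\delta+o(1))\binom{n+d-1}{d}$. Each successive $g_i$ lowers
the dimension of the complex projective zero set outside the zero set of $\E_1$.
Hence $g_1,\dots,g_n$ already cut out $\X$, and so does $\E$.

If $\dim\U\ge(1-(1-\delta)^{1/d})n+2\sqrt n$, then $t=\dim(\U\cap\Lambda)$ is at
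least $2\sqrt n$. Every element of $S^d(\U\cap\Lambda)$ annihilated by the $g_i$
lies in $K(\U)$. Thus $\dim K(\U)\ge\binom{t+1}{2}-n>n\ge\dim\U$, and the
algorithm outputs ``Fail''.
\end{proof}

\section{Proof of the sharp threshold}\label{sec:sharp}

In this section $\X$ is the variety~\eqref{eq:SV} over $\C$, and all asymptotics
are as $\min_jn_j\to\infty$. The coordinate ring of $\X$ is
$\A=\bigoplus_k\A_k$, where $\A_k$ consists of the polynomials in variables
$z_{j,i}$ ($j\in[m]$, $i\in[n_j]$) that have degree $kd_j$ in the $j$-th group.
Put $N_k=\prod_j\binom{kd_j}{d_j}$. Then
\begin{equation}\label{eq:dimA}
\dim\A_k=(1+o(1))\,n^k\prod_j\frac{(d_j!)^k}{(kd_j)!},\qquad
\frac{n\dim\A_{k-1}}{\dim\A_k}\longrightarrow N_k .
\end{equation}
For a subspace $\U\subseteq\V$ with $\W=\U^\perp\subseteq\A_1$, define
\[
h_k(\U)=\dim\bigl(S^k(\U)\cap I(\X)_k^\perp\bigr)=\dim\A_k/\W\A_{k-1}.
\]
For $k\ge2$, this is the dimension of the space $K(\U)$ computed by the degree-$k$
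algorithm. The main estimate is the following.

\begin{prop}\label{prop:upper}
Fix $k\ge1$ and $q\in[0,1]$. If $\U$ is spanned by $\lceil(1-q)n\rceil$ generic
points of $\X$, then $h_k(\U)\le(Z_k(q)_++o(1))\dim\A_k$.
\end{prop}

\subsection{Subspaces on a hypergraph}

A \emph{weighted hypergraph} $H$ consists of a finite vertex set $\Xi$ and a
finite family of non-empty subsets $e\subseteq\Xi$, called edges, with weights
$q_e\ge0$. Repeated edges are allowed. Its \emph{matching polynomial} is
\[
Z(H)=\sum_{M}\prod_{e\in M}(-q_e),
\]
where $M$ runs over the sets of pairwise disjoint edges.

Given vector spaces $A_x$ for $x\in\Xi$, write $A_e=\bigotimes_{x\in e}A_x$. Let
$U_e\subseteq A_e$ be spanned by $\lceil(1-q_e)_+\dim A_e\rceil$ generic product
tensors, and define
\[
\rho(H)=\limsup_{\min_x\dim A_x\to\infty}\ \frac{1}{\dim A_\Xi}\,
\dim\bigcap_e\bigl(U_e\otimes A_{\Xi\setminus e}\bigr).
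\]
To bound $\rho(H)$ from above, we may use any subspaces $U_e$ that are spanned by
product tensors and have dimension at least $(1-q_e-o(1))\dim A_e$. Indeed, adding
$o(\dim A_e)$ product tensors to $U_e$ enlarges the intersection by
$o(\dim A_\Xi)$, and removing some does not enlarge it. After this adjustment,
semicontinuity applies.

\begin{lemma}\label{lem:shearer}
Every weighted hypergraph satisfies $\rho(H)\le Z(H)_+$.
\end{lemma}

\begin{proof}
We use induction on $|\Xi|$. If $\Xi$ is empty, both sides equal $1$. Edges of
weight zero affect neither side, so we delete them.

Pick a vertex $x$, and let $e_1,\dots,e_b$ be the edges containing it. Let $H_0$
be the hypergraph on $\Xi\setminus\{x\}$ formed by the other edges. If $b=0$, the
claim for $H$ is the claim for $H_0$, so assume $b\ge1$. Let $H_0^i$ consist of
the edges of $H_0$ disjoint from $e_i$, and put $z=Z(H_0)$ and $z_i=Z(H_0^i)$.
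Then
\[
Z(H)=z-\sigma,\qquad\text{where }\ \sigma=\sum_iq_{e_i}z_i .
\]
If some $z_i\le0$, then $\rho(H)\le\rho(H_0^i)=0$ by induction. So assume that all
$z_i>0$, and set
\[
\theta_i=q_{e_i}z_i/\sigma,\qquad p_i=\sigma/z_i .
\]
Thus $\sum_i\theta_i=1$ and $\theta_ip_i=q_{e_i}$. Split
$A_x=\bigoplus_iA_x^i$ with $\dim A_x^i=\theta_i\dim A_x+O(1)$. Take $U_e$ generic
for the edges of $H_0$, and take
\[
U_{e_i}=U_i'\ \oplus\ \bigoplus_{l\ne i}A_x^l\otimes A_{e_i\setminus x},
\]
where $U_i'\subseteq A_x^i\otimes A_{e_i\setminus x}$ is a subspace of relative
dimension $(1-p_i)_++o(1)$, spanned by product tensors and chosen below. Then
$U_{e_i}$ has relative dimension at least $1-q_{e_i}-o(1)$, as required. The
intersection is the direct sum of its parts in the blocks
$A_x^i\otimes A_{\Xi\setminus x}$. In block $i$, the only constraints are those of
$H_0$ and the one given by $U_i'$. It suffices to show that each part has relative
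dimension at most $Z(H)_++o(1)$ in its block.

Suppose $e_i\ne\{x\}$. Let $H_i$ be $H_0$ with the additional edge
$e_i\setminus\{x\}$ of weight $p_i$. Take $U_i'=A_x^i\otimes U_i''$, where $U_i''$
is the generic subspace for this edge. Since $Z(H_i)=z-p_iz_i=Z(H)$, the required
bound follows by induction.

Suppose $e_i=\{x\}$. Then $z_i=z>0$, and we take any $U_i'\subseteq A_x^i$ of the
stated dimension. By induction, the part has relative dimension at most
$(1-p_i)_+\,z+o(1)=Z(H)_++o(1)$.
\end{proof}

Let $H_k$ be the hypergraph with $kd_j$ vertices of \emph{type} $j$ for each
$j\in[m]$, whose edges are all sets containing exactly $d_j$ vertices of each type
$j$. Give every edge the weight $q$. Counting matchings shows that
$Z(H_k)=Z_k(q)$. There are $N_k$ edges, and the edges disjoint from any one of
them form a copy of $H_{k-1}$. Hence
\begin{equation}\label{eq:deriv}
Z_k'=-N_kZ_{k-1}.
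\end{equation}

We also recall a standard observation~\cite{She85}. Let $q^*$ be the least $q>0$
at which $Z(F)=0$ for some set $F$ of edges of $H_k$. A single edge shows that
$q^*\le1$. For $0\le q\le q^*$, all the $Z(F)$ are non-negative. We have
$Z(F\cup\{e\})=Z(F)-qZ(F')$ for $e\notin F$, where $F'$ is the set of edges of $F$
disjoint from $e$. So in this range $Z(F)$ does not increase when $F$ grows, and
therefore $Z_k(q^*)=0$. It follows that $q_k=q^*$ exists, and that $Z_k$ and
$Z_{k-1}$ are both positive on $[0,q_k)$.

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Fix a large integer $t$. Split each $\C^{n_j}$ into $t$ coordinate subspaces $A_x$
of dimension $n_j/t+O(1)$, and say that their indices $x$ have type $j$. This
grades $\V$ and $\A$ by multisets of indices. The components of $\V$ whose
multiset has no repetition are the spaces $A_e$, where $e$ contains $d_j$ indices
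of each type $j$. Let $\V_0$ be the sum of the other components, and put
\[
\U_0=\V_0\oplus\bigoplus_eU_e ,
\]
where $U_e\subseteq A_e$ is spanned by $\lceil(1-q)\dim A_e\rceil$ generic product
tensors. Then $\dim\U_0\ge(1-q)n$.

We check that $\U_0$ is spanned by points of $\X$. The space $\V_0$ is the sum of
the spaces $\bigotimes_jS^{d_j}(B_j)$, where each $B_j$ is a sum of blocks of type
$j$ and some $B_j$ uses fewer than $d_j$ blocks. Each of these spaces is spanned
by points of $\X$. Modulo $\V_0$, a product tensor $\bigotimes_{x\in e}a_x$ is a
non-zero multiple of the point $\bigotimes_ja_j^{\otimes d_j}\in\X$, where $a_j$
is the sum of the $a_x$ of type $j$. This proves the assertion. We can therefore
choose $\lceil(1-q)n\rceil$ independent points of $\X$ in $\U_0$, and
semicontinuity gives $h_k(\U)\le h_k(\U_0)$.

The space $\W_0=\U_0^\perp$ is the direct sum of the annihilators
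$W_e\subseteq A_e^*$ of the $U_e$. Hence $\A_k/\W_0\A_{k-1}$ is graded. If a
multidegree $\Xi$ has no repetition, its component is
\[
A_\Xi^*\Big/\sum_{e\subseteq\Xi}W_e\otimes A_{\Xi\setminus e}^* ,
\]
which is dual to $\bigcap_{e\subseteq\Xi}(U_e\otimes A_{\Xi\setminus e})$. The
edges $e\subseteq\Xi$ form a copy of $H_k$. By Lemma~\ref{lem:shearer}, the
component has dimension at most $(Z_k(q)_++o(1))\dim A_\Xi$.

The components of $\A_k$ without repetition have total dimension
$(1+o(1))\prod_j\binom{t}{kd_j}(n_j/t)^{kd_j}$. So the remaining components make
up a fraction $O(1/t)+o(1)$ of $\A_k$. Thus
$h_k(\U)\le(Z_k(q)_++O(1/t)+o(1))\dim\A_k$, and $t$ was arbitrary.
\end{proof}

\subsection{Success below the threshold}

Let $R\le(1-q_k-\eps)n$ and $M=R+1$. Let $v_1,\dots,v_M\in\X$ be generic, with
span $\U$. Let $J\subseteq\C[x_1,\dots,x_M]$ be the ideal obtained by restricting
$I(\X)$ to $\U$, so that $\C[x_1,\dots,x_M]/J=\A/\W\A$ with $\W=\U^\perp$. We show
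that $J$ contains all mixed monomials of degree $k$, starting with the squarefree
ones. In both lemmas below, $\min_jn_j$ is large in terms of $k$, $\eps$ and
$d_1,\dots,d_m$.

\begin{lemma}\label{lem:shift}
The ideal $J$ contains every squarefree monomial of degree $k$.
\end{lemma}

\begin{proof}
Write the elements of $K(\U)=J_k^\perp$ as polynomials in $v_1,\dots,v_M$. We must
show that no squarefree monomial occurs in any of them. If one occurs in $F$,
define the \emph{leading set} of $F$ to be the lexicographically largest index set
of such a monomial. The collection of leading sets of elements of $K(\U)$ is
determined by the ranks of finitely many matrices depending polynomially on the
$v_i$. It is therefore the same for all tuples in a dense open set
$O\subseteq\X^{\times M}$. Suppose it contains $S=\{i_1<\dots<i_k\}$.

Let $M'=\lceil(1-q_k)n\rceil$, and let $\U'$ be spanned by generic points
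$v_1,\dots,v_{M'}\in\X$. For every increasing map $\pi:[M]\to[M']$, the tuple
$(v_{\pi(1)},\dots,v_{\pi(M)})$ lies in $O$. Increasing maps preserve the
lexicographic order, so $K(\U')$ has an element with leading set $\pi(S)$. The
sets $\pi(S)$ include all sets $\{i_1+t_1,\dots,i_k+t_k\}$ with
$0\le t_1\le\dots\le t_k\le M'-M$. Elements with distinct leading sets are
linearly independent. Since $M'-M\ge\eps n-1$, we get
\[
h_k(\U')\ge\binom{M'-M+k}{k}\ge\frac{(\eps n)^k}{k!}.
\]
But $Z_k(q_k)=0$, so Proposition~\ref{prop:upper} gives $h_k(\U')=o(n^k)$. This is
a contradiction.
\end{proof}

\begin{lemma}\label{lem:spread}
Let $T\subseteq[M]$ with $|T|<k$, and let $a,b\in T$ be distinct. Modulo $J$, the
monomial $x_ax_b$ is a linear combination of monomials $x_cx_{c'}$ with
$c,c'\notin T$ and $c\ne c'$.
\end{lemma}

\begin{proof}
Relabel the points so that $T=[\,|T|\,]$. By genericity, we can choose bases of
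the $\C^{n_j}$ so that, for $i\in T$, the $j$-th factor of $v_i$ is the $i$-th
basis vector. For a monomial $\omega$ of $\A$, let $\ord_i\omega$ be the number of
its factors $z_{j,l}$ with $l\ne i$, counted with multiplicity. The only monomial
of $\A_1$ with $\ord_i=0$ is $y_i=\prod_jz_{j,i}^{d_j}$. Let
$\W_T\subseteq\A_1$ be the annihilator of $\{v_i:i\in T\}$. It is spanned by the
monomials other than the $y_i$ with $i\in T$.

\emph{Step 1: a monomial $\omega\in\A_2$ with $\ord_i\omega\ge2$ for all $i\in T$
lies in $\W_T^2$.} Factor $\omega=\omega_1\omega_2$ with
$\omega_1,\omega_2\in\A_1$. If neither factor is one of the $y_i$, we are done.
Otherwise, say $\omega_1=y_i$, so that $\ord_i\omega_2\ge2$. Exchange a factor
$z_{j,l}$ of $\omega_2$ having $l\ne i$ with a factor $z_{j,i}$ of $\omega_1$.
Since $D\ge2$, each new factor involves both the index $i$ and some other index.
So both lie in $\W_T$.

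\emph{Step 2: a monomial $\omega\in\A_2$ with $\ord_i\omega=1$ for some $i\in T$
lies in $\W\A_1+\W_T^2$.} Write $\omega=y_i\ell$, where $\ell\in\A_1$ vanishes at
$v_i$. Let $\T$ be the tangent space to $\X$ at $v_i$. Its annihilator $\T^\perp$
is spanned by the monomials of $\A_1$ with $\ord_i\ge2$. We have
$\dim\T\le\sum_jn_j=o(n)$, so $M-1\le n-\dim\T$. Since $\X$ spans $\V$, the other
$M-1$ generic points are independent modulo $\T$. Thus $\U\cap\T=\spn\{v_i\}$, and
so $\ell\in\W+\T^\perp$. Each monomial in $y_i\T^\perp$ has $\ord_i\ge2$, and has
$\ord_l\ge D\ge2$ for $l\in T\setminus\{i\}$. By Step 1 it lies in $\W_T^2$.

Now lift $x_ax_b$ to $g\in\A_2$. Since $g$ vanishes at each $v_i$ with $i\in T$,
it contains no monomial $y_i^2$. By the two steps, $g\in\W\A_1+\W_T^2$. The
restriction of $\W_T$ to $\U$ is spanned by the $x_c$ with $c\notin T$. So
$x_ax_b-Q\in J$ for some quadric $Q$ in these variables. Evaluating at $v_c$ shows
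that $Q$ has no term $x_c^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
Consider a mixed monomial of degree $k$, and let $T$ be the set of indices of its
variables. We show that it lies in $J$ by downward induction on $|T|$. The case
$|T|=k$ is Lemma~\ref{lem:shift}. If $|T|<k$, the monomial is divisible by
$x_a^2x_b$ for some $a\ne b$. Rewrite one factor $x_ax_b$ using
Lemma~\ref{lem:spread}. Each resulting monomial involves all the variables indexed
by $T\setminus\{b\}$ and two variables outside $T$. It therefore lies in $J$ by
induction. Lemma~\ref{lem:planted} completes the proof.
\end{proof}

\subsection{Failure above the threshold}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii) and of the bound on $q_k$]
We may assume $\eps<q_k$, and we put $q=q_k-\eps$. Let $h_k(c)$ be the minimum of
$h_k(\U)$ over subspaces of codimension $c$. It is attained generically, and it is
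non-increasing in $c$. The space $\A_k/(\W+\spn\{\ell\})\A_{k-1}$ is the cokernel
of multiplication by $\ell$,
\[
\A_{k-1}/\W\A_{k-2}\longrightarrow\A_k/\W\A_{k-1}.
\]
Taking $\W$ and $\ell$ generic gives $h_k(c+1)\ge h_k(c)-h_{k-1}(c)$. Summing over
$c$, we obtain
\[
\frac{h_k(\lfloor qn\rfloor)}{\dim\A_k}\ \ge\
1-\frac{n\dim\A_{k-1}}{\dim\A_k}\int_0^q
\frac{h_{k-1}(\lfloor yn\rfloor)}{\dim\A_{k-1}}\,dy .
\]
The integrand lies in $[0,1]$. By Proposition~\ref{prop:upper}, its upper limit at
each $y$ is at most $Z_{k-1}(y)_+=Z_{k-1}(y)$. Fatou's lemma, together
with~\eqref{eq:dimA} and~\eqref{eq:deriv}, gives
\[
\liminf\frac{h_k(\lfloor qn\rfloor)}{\dim\A_k}\ \ge\
1-N_k\int_0^qZ_{k-1}(y)\,dy=Z_k(q)>0 .
\]
So every $\U$ of dimension at least $(1-q)n$ has $\dim K(\U)=\Omega(n^k)$. This
exceeds $\dim\U$ for large $n$, and the algorithm outputs ``Fail''. The same holds
over $\real$, since complexification preserves $\dim K(\U)$.

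Finally, $(kd_j)!/(d_j!)^k\ge(k!)^{d_j}$, because the left side counts words in
which each of $k$ letters occurs $d_j$ times, and these include all concatenations
of $d_j$ permutations. Hence $\dim\A_k\le(1+o(1))n^k/(k!)^D$
by~\eqref{eq:dimA}. Condition~\eqref{eq:count} holds once
$\dim\A_k\le(n-R)^k/k!$. So for any fixed $y$ with $(k!)^{-(D-1)/k}<y<1$, the
algorithm succeeds in dimension $\lfloor(1-y)n\rfloor$ for large $n_j$. Comparing
with (ii) gives $q_k\le(k!)^{-(D-1)/k}\le(\mathrm e/k)^{D-1}$.
\end{proof}

\section{Application to determining entanglement of a subspace}\label{sec:ent}

Over $\C$, the non-zero points of $\X_r$ represent the states of Schmidt rank at
most $r$. We now specialize our theorems to these states and to product states.

\begin{proof}[Proof of Corollary~\ref{cor:rankr}]
Put $n=n_1n_2$. Writing a matrix of rank at most $r$ as a product of an
$n_1\times r$ and an $r\times n_2$ matrix embeds $S^k(\V^*)/I(\X_r)_k$ in the
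forms of bidegree $(k,k)$ in $rn_1$ and $rn_2$ variables. Since $k\le n_1,n_2$ and
$k!\ge(k/\mathrm e)^k$,
\[
\codim I(\X_r)_k\le\frac{(2rn_1)^k(2rn_2)^k}{(k!)^2}
\le\frac1{k!}\Bigl(\frac{4\mathrm e\,r^2n}{k}\Bigr)^k
\le\frac{(\eps n)^k}{k!}\le\binom{n-R+k-1}{k}.
\]
As $k\ge r+1$, Theorem~\ref{thm:main} applies with $\E=I(\X_r)_k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rank1}]
Take $m=2$ and $d_1=d_2=1$ in Theorem~\ref{thm:sharp}. Since
$L_k(x)=\sum_i\binom ki(-x)^i/i!$, we have
\[
Z_k(q)=\sum_{i=0}^ki!\binom ki^2(-q)^i=k!\,(-q)^kL_k(1/q).
\]
Thus $q_k=1/\lambda_k$. In particular $Z_2(q)=1-4q+2q^2$, so $1-q_2=1/\sqrt2$.
\end{proof}

For any Segre--Veronese variety, $Z_2(q)=1-N_2q+\tfrac12N_2q^2$. The degree-two
threshold is therefore
\[
1-q_2=\sqrt{1-2/N_2}.
\]
Product states of $m$ parties have $N_2=2^m$, which gives the constant
$\sqrt{1-2^{1-m}}$ stated in the introduction. Symmetric rank-one
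$\nu\times\nu$ matrices have $N_2=6$, which gives the threshold
$(1+o(1))\nu^2/\sqrt6$.

\section{Application to low-rank decompositions over varieties}\label{sec:decomp}

We use the reduction from decompositions to linear sections given
in~\cite{DL06,JLV23}.

\begin{proof}[Proof of Corollary~\ref{cor:tensor}]
Write the tensor as $\sum_{i=1}^Rv_i\otimes w_i$ with generic $v_i\in\X$. In (a)
we take $\X=\X_r$. In (b) and (c), we take $\X$ to be the product tensors,
respectively the symmetric product tensors, of order $m$. In each case the rank
bound makes the generic $w_i$ linearly independent. So the image of the flattening
is $\U=\spn\{v_1,\dots,v_R\}$, and a basis of $\U$ can be computed.

Apply Corollary~\ref{cor:rankr} in case (a). In cases (b) and (c), apply
Theorem~\ref{thm:sharp} with a constant $k$ for which $q_k\le\eps/2$. With $s=R$,
we recover the $v_i$ up to scale, together with a certificate that $\U\cap\X$
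contains only their multiples. In any decomposition with at most $R$ terms, the
first factors must form a basis of $\U$. They are therefore the $v_i$, up to order
and scale. The $w_i$ are then the unique solution of a linear system.
\end{proof}

\end{document}
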